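\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Quadratic differentials and ergodic theory]{Quadratic differentials and ergodic theory on parabolic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a parabolic Riemann surface, almost every trajectory of a finite-area holomorphic quadratic differential is recurrent. On a compact surface, the theorem of Kerckhoff, Masur and Smillie adds ergodicity in almost every direction. We show that this theorem does not extend to parabolic surfaces. It already fails, in almost every direction, on a two-sheeted branched cover of a punctured torus.

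We then determine every possible behavior. A measurable family of probability-preserving flows, indexed by the directions, is isomorphic in almost every direction to the directional flows of an Abelian differential of unit area on a parabolic surface if and only if almost every flow in the family is aperiodic. In particular, the ergodic directions can form any measurable set, up to a null set, and the flow can be Bernoulli in almost every direction with a prescribed entropy function.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemann surface. It is called \emph{parabolic}, and we write $X\in O_G$, when it has no Green's function \cite{AS}. If $X$ is covered by the hyperbolic plane, the Hopf--Tsuji--Sullivan theorem \cite{Sul} says that this happens exactly when almost every hyperbolic geodesic is recurrent, and that the geodesic flow is then ergodic.

A holomorphic quadratic differential $\varphi$ of finite area gives $X$ a second, flat geometry. \v Sari\'c \cite{Sa1} showed that this geometry also detects parabolicity: $X\in O_G$ precisely when, for each such $\varphi$, the non-recurrent horizontal trajectories cover zero area. He extended the Hubbard--Masur theorem to all Riemann surfaces and made it explicit for surfaces of bounded geometry \cite{Sa1,Sa2}. Later work treats upper-bounded pants decompositions \cite{BDS} and the Gardiner--Masur theorem \cite{SS}.

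These results suggest that a finite-area differential on a parabolic surface behaves like a differential on a compact one. The central dynamical fact in the compact case is due to Kerckhoff, Masur and Smillie \cite{KMS}: for almost every $\theta$, the horizontal foliation of $e^{-2i\theta}\varphi$ is uniquely ergodic. The exceptional directions even have Hausdorff dimension at most $1/2$ \cite{Mas}. Does recurrence improve to ergodicity, in almost every direction, on every parabolic surface?

The two hypotheses exclude the evident obstructions. Without parabolicity the trajectories may escape, as they do for $dz^2$ on the unit disk. Without finite area, Fr\k{a}czek and Ulcigrai \cite{FU} found periodic surfaces that are ergodic in almost no direction. For finite area, ergodicity has been proved under additional assumptions by Trevi\~no \cite{Tre}, Hooper \cite{Hoo}, and Hooper and Trevi\~no \cite{HT}; see \cite{DHV} for an account of infinite translation surfaces. We know of no earlier example of finite area whose flows are complete and fail to be ergodic for a set of directions of positive measure.

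We answer the question in the negative. Our differentials are squares $\varphi=\omega^2$ of Abelian differentials. The horizontal trajectories of $e^{-2i\theta}\varphi$ are then the orbits of the unit speed flow $S^\theta$ in the direction $\theta\in[0,\pi)$. We prove (see \S\ref{sec:cover})

\begin{thm}\label{thm:cover}
There is a connected two-sheeted branched cover $X$ of a once-punctured flat torus such that the flow $S^\theta$ of the lift of $dz$ is not ergodic for almost every $\theta$. The surface $X$ is parabolic and has finite flat area.
\end{thm}

Thus the hyperbolic geodesic flow of $X$ is ergodic, while almost none of its flat flows is.

Our main result says that no weaker substitute for the theorem of Kerckhoff, Masur and Smillie holds either. A measure-preserving flow is \emph{aperiodic} if its periodic points, including its fixed points, form a null set. We prove (see Proposition \ref{prop:necessary} and \S\ref{sec:sufficient})

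\begin{thm}\label{thm:main}
Let $(T^\theta)_{0\le\theta<\pi}$ be a measurable family of measure-preserving flows on a standard probability space. The following are equivalent.
\begin{enumerate}
\item There are a parabolic Riemann surface $X$ and an Abelian differential $\omega$ of area one on $X$ such that $S^\theta$ is isomorphic to $T^\theta$ for almost every $\theta$.
\item The flow $T^\theta$ is aperiodic for almost every $\theta$.
\end{enumerate}
When {\rm(2)} holds, $X$ can be chosen to have infinite genus and one end, and $(X,\omega)$ can be made to agree with any given compact translation surface of area one outside an arbitrarily small disk.
\end{thm}

In other words, aperiodicity is the only restriction on the flow in a typical direction, and the flows in different directions place no restrictions on each other. On a compact surface the flows have zero entropy and are never mixing \cite{Kat}. In contrast, we have

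\begin{cor}\label{cor:main}
Each of the following occurs for an Abelian differential of area one on a parabolic surface.
\begin{enumerate}
\item The set of ergodic directions is a prescribed measurable subset of $[0,\pi)$, up to a null set.
\item For a prescribed measurable function $h:[0,\pi)\to(0,\infty)$, the flow $S^\theta$ is Bernoulli with entropy $h(\theta)$ for almost every $\theta$.
\item For almost every $\theta$, the flow $S^\theta$ is isomorphic to one prescribed aperiodic flow, for instance the horocycle flow of a closed hyperbolic surface.
\end{enumerate}
\end{cor}

The closest earlier results concern a single direction. Arnoux, Ornstein and Weiss \cite{AOW} represented aperiodic transformations as exchanges of infinitely many intervals. Lindsey and Trevi\~no \cite{LT} used cutting and stacking to realize very general flows as the vertical flow of a flat surface of finite area. Those constructions leave the other directions uncontrolled, and one exceptional direction is compatible with the conclusion of \cite{KMS}.

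The difficulty is that regluing a pair of slits changes the flow in all directions at once. We overcome it by showing that an arbitrary measurable set of lines is close to the set of lines that cross some finite family of segments an odd number of times. This produces systems of slits that act in chosen directions and are almost invisible in the others. Each system leaves a small error. We carry the error along the trajectories into a smaller disk and repair it there. The disks shrink to a single point, which makes the limit surface parabolic.

Several ingredients are classical. Lemma \ref{lem:blinds} is the Venetian blind construction behind the theorems of Davies \cite{Dav} and Falconer \cite{Fal} on sets with prescribed projections. Two-sheeted slit covers as a source of non-ergodic directions go back to Veech \cite{Vee}. The stacking of rectangles follows \cite{AOW}, and the scheme of successive approximations is in the spirit of Anosov and Katok \cite{AK}. A related idea for billiards, the approximation of general reflection laws by mirrors, appears in \cite{ABS}.

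Our surfaces are built together with their differentials. We do not decide which individual parabolic surfaces have ergodic flows in almost every direction for all of their differentials. In particular, planar surfaces are not covered.

\section{Preliminaries}\label{sec:prelim}

A \emph{translation surface} is a connected Riemann surface with an Abelian differential $\omega\not\equiv0$. Away from the zeros of $\omega$, the natural parameter $z=\int\omega$ defines a Euclidean structure, whose area we denote by $m$. In this parameter $S_t^\theta z=z+te^{i\theta}$. Each map $S^\theta_t$ preserves area on its domain.

The \emph{width} of a subset of a curve is its measure for $|\mathrm{Im}(e^{-i\theta}\omega)|$. If $C$ has width $w$ and $I$ is a time interval of length $\tau$, then
\begin{equation}\label{eq:flux}
m\{x: S^\theta_tx\in C\text{ for some }t\in I\}\le w\tau .
\end{equation}

A \emph{disk} is an open Euclidean disk whose closure is embedded and contains no zeros. A \emph{rectangle} for $S^\theta$ is an embedded open Euclidean rectangle with two sides in the direction $\theta$. Its \emph{length} is measured along the flow, which runs from its \emph{near end} to its \emph{far end}.

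On a compact translation surface, $S^\theta$ is minimal for all but countably many $\theta$. In a minimal direction, the complement of a rectangle $Q$ contained in a disk is, up to finitely many segments, a disjoint union of finitely many rectangles, each running from the far end of $Q$ to the near end of $Q$ (see \cite{MT}).

\begin{definition}
A \emph{slit system} $\W$ in a disk $U$ of a translation surface $M$ is a finite non-empty collection of pairs $(\sigma,\sigma+v)$ of closed segments in $U$, with all the segments pairwise disjoint. The surface $M[\W]$ is obtained by cutting along the segments and gluing each side of $\sigma$ to the opposite side of $\sigma+v$ by translation.
\end{definition}

The surface $M[\W]$ is connected, and each pair raises the genus by one. Its flow $S^\theta[\W]$ follows $S^\theta$, except that a trajectory which reaches a slit continues from the corresponding point of the partner slit. We identify $M[\W]$ with $M$ as a measure space.

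The slit systems with $k$ pairs form an open subset of $\mathbb R^{6k}$. Choosing systems one at a time from a countable base of open sets, we obtain a countable dense set $\mathscr W(U)$ of slit systems in which no two slits, of the same system or of different systems, are collinear.

Given a compact translation surface $M_0$ and a natural parameter $z$ on a disk $\{|z|<\rho\}$ with center $p$ and $\rho<1$, we set
\begin{equation}\label{eq:disks}
r_n=4^{-n-1}\rho,\qquad U_n=\{|z-4r_n|<r_n\}\qquad(n\ge1).
\end{equation}
The annuli $\{5r_n<|z|<12r_n\}$ are disjoint from all the disks $U_k$.

Let $(\Omega,P)$ be a standard probability space. A \emph{measurable family of flows} is a Borel map $(\theta,t,y)\mapsto T^\theta_ty$ such that each $T^\theta$ is an action of $\mathbb R$ preserving $P$. An \emph{isomorphism} from $S$ to $T$ is a measure-preserving bijection $\phi$, defined up to null sets, such that for every $t$ we have $\phi S_t=T_t\phi$ almost everywhere. A space that carries an aperiodic flow has no atoms.

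We use Rokhlin's lemma for flows \cite{Lin}. If $T$ is aperiodic, $I$ is a bounded interval and $\xi>0$, there is a Borel set $A$ such that $(a,t)\mapsto T_ta$ is injective on $A\times I$ and its image has measure greater than $1-\xi$. On this \emph{tower}, $P=\nu\times dt$ for a finite measure $\nu$ on $A$ without atoms. The sets $\{a\}\times I$ are the \emph{fibers} of the tower.

Let $M$ be a compact translation surface of area one, and assume that $P$ has no atoms. Let $\Iso$ be the set of measure-preserving bijections $M\to\Omega$, up to null sets. Fix sequences $(E_i)$ and $(F_i)$ dense in the two measure algebras, and put
\[
d(\phi,\phi')=\sum_{i\ge1}2^{-i}\Big[P(\phi E_i\sd\phi'E_i)+m(\phi^{-1}F_i\sd\phi'^{-1}F_i)\Big].
\]
This is a complete separable metric for the weak topology, and composition on either side with a fixed automorphism is continuous \cite[17.46]{Kec}. If $\phi=\phi'$ outside a set of area $\epsilon$, then $d(\phi,\phi')\le2\epsilon$.

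\begin{lem}\label{lem:weak}
Given $\phi\in\Iso$ and $\epsilon>0$, there is $\delta_0>0$ with the following property. If $\phi'\in\Iso$ and $\psi=\phi'^{-1}\phi$ moves all points outside a set of area $\epsilon$ by at most $\delta_0$ in the path metric of $M$, then $d(\phi,\phi')\le3\epsilon$.
\end{lem}

\begin{proof}
Each of the two terms in the $i$-th bracket equals $\|1_E\circ\psi-1_E\|_1$, where $E=E_i$ or $E=\phi^{-1}F_i$. Approximate $1_E$ in $L^1$ by a continuous function with values in $[0,1]$. Uniform continuity shows that the term is at most $\epsilon+o(1)$ as $\delta_0\to0$. Only finitely many $i$ need to be considered.
\end{proof}

\section{A necessary condition for flows to come from a parabolic surface}

Recall that $X\in O_G$ if and only if there are compactly supported Lipschitz functions $u_k$ whose Dirichlet integrals $D(u_k)$ tend to $0$ and which are eventually equal to $1$ on each compact set \cite{AS}. The completeness statement below is known \cite{MS,Sa1}; we include the short proof.

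\begin{prop}\label{prop:necessary}
Let $\omega$ have area one on $X\in O_G$. For every $\theta$, almost every trajectory of $S^\theta$ is defined for all time. The flow $S^\theta$ is aperiodic for all but countably many $\theta$.
\end{prop}

\begin{proof}
Only countably many trajectories end at zeros. Any other trajectory that ends in finite time leaves every compact set. Let $E$ be the set of points of a given compact set for which this happens before time $\tau$. For large $k$, the function $u_k$ drops from $1$ to $0$ along the trajectory of each point of $E$. Integrating along these trajectories gives
\[
m(E)\le\tau\int_X|\nabla u_k|\,dm\le\tau D(u_k)^{1/2}\longrightarrow0 .
\]
Negative times are treated in the same way.

A closed trajectory in the direction $\theta$ gives a non-zero period of $\omega$ in $\mathbb Re^{i\theta}$. There are only countably many periods.
\end{proof}

This proves the implication (1)$\Rightarrow$(2) in Theorem \ref{thm:main}.

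\section{Realizing sets of lines by unions of segments}\label{sec:lines}

A line in the plane is determined by its direction $\theta\in[0,\pi)$ and its signed distance $s$ from the origin. We write $|A|$ for the measure of a set $A$ of lines with respect to $d\theta\,ds$. The lines that meet a segment have measure twice its length.

Let $D$ be an open disk and let $\mathcal L(D)$ be the set of lines that meet it. For a finite family $E$ of closed segments in $D$, let $\hit(E)$ be the set of lines that meet at least one of them. Let $\odd(E)$ be the set of lines that meet an odd number of them.

Let $\sigma\subset D$ be a closed segment. Let $J$ be an open arc of directions with distinct endpoints, one of which is the direction of $\sigma$. Denote by $A(\sigma,J)$ the set of lines that meet $\sigma$ and have direction in $J$.

\begin{lem}\label{lem:blinds}
For every $\epsilon>0$ there is a finite family $E$ of segments in $D$ such that
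\[
A(\sigma,J)\subset\hit(E)\quad\text{and}\quad|\hit(E)\setminus A(\sigma,J)|<\epsilon .
\]
\end{lem}

\begin{proof}
An affine map changes the measure on the lines meeting a bounded set by a bounded factor. We may therefore assume that $\sigma=[0,1]\times\{0\}$ and that $J$ consists of the negative slopes.

Fix a large integer $n$. We construct families $E_0=\{\sigma\},E_1,\dots,E_{n^2}$. The segments of $E_j$ have slope $j/n$, and their projections to the $x$-axis partition $[0,1]$. To obtain $E_{j+1}$, cut the segments of $E_j$ into very short pieces. Replace each piece by the segment of slope $(j+1)/n$ with the same left endpoint and the same projection to the $x$-axis.

A line of negative slope that meets a piece passes on or above its left endpoint and on or below its right endpoint. The right endpoint is raised, so the line also meets the new segment. Hence $E=E_{n^2}$ satisfies $A(\sigma,J)\subset\hit(E)$.

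For a fixed slope in $[j/n,(j+1)/n]$, the $y$-intercepts of the lines meeting $E_j$ form a set of measure at most $1/n$. Once $E_j$ is constructed, choose a neighborhood of it for which the corresponding measure is at most $2/n$, for all these slopes. Take the later pieces so short that $E$ lies in this neighborhood, for every $j$, and also lies in $D$ within distance $1/n$ of $\sigma$.

The lines of $\hit(E)$ with slope in $[0,n]$ now have measure $O(1/n)$. So do the lines of $\hit(E)$ with slope greater than $n$, since their directions fill an angle less than $1/n$. So do the lines of $\hit(E)$ that miss $\sigma$. These three classes cover $\hit(E)\setminus A(\sigma,J)$ up to a null set.
\end{proof}

The lemma gives no control on the number of segments that a line meets. We obtain the parity by repeated correction.

\begin{lem}\label{lem:odd}
For every measurable $A\subset\mathcal L(D)$ and every $\epsilon>0$ there is a non-empty finite family $E$ of pairwise disjoint closed segments in $D$ such that $|A\sd\odd(E)|<\epsilon$.
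\end{lem}

\begin{proof}
At first we allow the segments to intersect and to repeat. Let $\gamma$ be the infimum of $|A\sd\odd(E)|$ over such families. Given $\delta>0$, choose $E$ so that $B=A\sd\odd(E)$ satisfies $|B|<\gamma+\delta$. Choose an open set $O$ with $B\subset O\subset\mathcal L(D)$ and $|O\setminus B|<\delta$.

Every line of $O$ is an interior point of some set $A(\sigma,J)\subset O$. Indeed, take a small arc $J$ around its direction, and a short segment $\sigma\subset D$ that is centered on the line and parallel to an endpoint of $J$. Finitely many such sets cover $B$ up to measure $\delta$. Lemma \ref{lem:blinds} then gives a family $F$ with
\[
|B\setminus\hit(F)|<\delta,\qquad|\hit(F)\setminus B|<2\delta .
\]

Keep each segment of $F$ independently with probability $1/2$. Each line of $\hit(F)$ meets an odd number of kept segments with probability $1/2$. Some subfamily $F'$ therefore satisfies $|B\cap\odd(F')|\ge(|B|-\delta)/2$. Adding $F'$ to $E$ replaces $B$ by $B\sd\odd(F')$, so
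\[
\gamma\le|B\sd\odd(F')|\le\frac{|B|+\delta}{2}+2\delta\le\frac{\gamma}{2}+3\delta .
\]
Since $\delta$ is arbitrary, $\gamma=0$.

Finally, add a very short segment if the family is empty. Perturb the segments so that no two are collinear, and delete short pieces around their finitely many intersection points. These operations change $\odd(E)$ by arbitrarily small measure.
\end{proof}

\section{A two-sheeted cover that is ergodic in almost no direction}\label{sec:cover}

This section is not needed for Theorem \ref{thm:main}, but it shows the method in its simplest form.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $M_0$ be a flat torus of area one, with the disks $U_n$ of (\ref{eq:disks}). We will choose a non-empty finite family $E_n$ of disjoint segments in each $U_n$. The surface $X$ consists of two copies of $M_0\setminus\{p\}$ glued crosswise along all these segments. It is a connected two-sheeted cover, branched over the endpoints of the segments. It is parabolic because the functions $u_k$ for $M_0\setminus\{p\}$ lift to it.

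In this proof $S^\theta$ denotes the flow on $M_0$. A function $M_0\to\{\pm1\}$ \emph{obeys} a family of segments along an arc of a trajectory if, along that arc, it changes sign exactly at the crossings with the segments. We construct Borel functions $f_n(\theta,x)\in\{\pm1\}$, piecewise constant along the trajectories, with the following property.

\medskip
\noindent$(*)_n$ \emph{Outside a set of pairs $(\theta,x)$ of measure less than $2^{-n}$, either $x\in\overline U_{n+1}$, or $f_n(\theta,\cdot)$ obeys $E_1\cup\dots\cup E_n$ along the maximal arc through $x$ in $M_0\setminus\overline U_{n+1}$.}
\medskip

Let $f_0=1$, and suppose that $f_{n-1}$ is given. In a minimal direction, $M_0\setminus\overline U_n$ is a union of finite arcs with ends on $\partial U_n$. On each arc, let $f_n$ be the function that obeys $E_1\cup\dots\cup E_{n-1}$ and has the same initial value as $f_{n-1}$.

A line that meets $U_n$ determines a chord, which is preceded and followed by such arcs. Let $A$ be the set of lines for which $f_n$ takes opposite values just before and just after the chord. By Lemma \ref{lem:odd}, choose $E_n$ with $|A\sd\odd(E_n)|<\epsilon$. Continue $f_n$ along each chord from its entry point so that it obeys $E_n$. Then $f_n$ obeys $E_1\cup\dots\cup E_n$, except at the exit points of the chords in $A\sd\odd(E_n)$.

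The arcs in $(*)_n$ are arcs of the torus flow and do not depend on $E_n$. Choose $\tau$ so that the pairs $(\theta,x)$ on arcs longer than $\tau$ have measure less than $2^{-n-1}$. By (\ref{eq:flux}), the exceptional set in $(*)_n$ has measure at most $2^{-n-1}+2\tau\epsilon$. This gives $(*)_n$ for small $\epsilon$.

By $(*)_{n-1}$, the functions $f_n$ and $f_{n-1}$ differ on a set of measure at most $2^{1-n}+\pi\,m(U_n)$. Hence $f_n$ converges almost everywhere to a function $f$. Fix $t$. By (\ref{eq:flux}), the pairs whose trajectory meets $\{|z|\le5r_{n+1}\}$ between times $0$ and $t$ have measure tending to $0$. So $(*)_n$ gives in the limit
\[
f(\theta,S_t^\theta x)=(-1)^k f(\theta,x)\quad\text{for almost every }(\theta,x),
\]
where $k$ is the number of segments crossed.

For almost every $\theta$ this holds for all rational $t$. The function on $X$ equal to $f(\theta,\cdot)$ on one sheet and to $-f(\theta,\cdot)$ on the other is then invariant under the flow. It has modulus one and mean zero, so the flow is not ergodic.
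\end{proof}

\section{Slits that act only in prescribed directions}

The next proposition says that one slit system can imitate different slit systems in different directions.

\begin{prop}\label{prop:select}
Let $U$ be a disk in a compact translation surface $M$. Let $\W_1,\dots,\W_k$ be distinct members of $\mathscr W(U)$, and let $\Lambda_1,\dots,\Lambda_k$ be disjoint Borel sets of directions. Given $\tau,\epsilon>0$, there are
\begin{itemize}
\item a slit system $\V$ in $U$ and a set $Z\subset U$ with $m(Z)<\epsilon$, and
\item area-preserving involutions $\chi^\theta$ of $M$, Borel in $(\theta,x)$ and equal to the identity outside $Z$,
\end{itemize}
with the following property. For all $\theta\in\bigcup_i\Lambda_i$ outside a set of measure less than $\epsilon$, if $\theta\in\Lambda_i$, then all $x$ outside a set of area less than $\epsilon$ satisfy $x\notin Z$ and
\begin{equation}\label{eq:imitate}
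\chi^\theta\big(S^\theta[\V]_t\,x\big)=S^\theta[\W_i]_t\,x\quad\text{for all but finitely many }t\in[-\tau,\tau].
\end{equation}
\end{prop}

\begin{proof}
The slits of the different systems meet in finitely many points. Delete short pieces around these points, always deleting the corresponding piece from the partner slit as well. By further deletions, cut what remains into very short segments.

We obtain systems $\W_i'$ whose segments $\sigma$ lie in pairwise disjoint disks $D_\sigma\subset U$, with $D_{\sigma+v}=D_\sigma+v$ for partners. We can arrange that the union $Z$ of the disks has area less than $\epsilon/3$ and that the deleted length is as small as we wish. By (\ref{eq:flux}), we may assume that in every direction the flows of $\W_i$ and $\W_i'$ agree for $|t|\le\tau$ outside a set of area $\epsilon/3$.

For a pair $(\sigma,\sigma+v)$ of $\W_i'$, let $A_\sigma$ be the set of lines that meet $\sigma$ and have direction in $\Lambda_i$. Lemma \ref{lem:odd} gives a family $E_\sigma$ of disjoint segments in $D_\sigma$ with $|A_\sigma\sd\odd(E_\sigma)|$ as small as we wish. Let $\V$ consist of all the pairs $(e,e+v)$ with $e\in E_\sigma$, for all pairs $(\sigma,\sigma+v)$ of all the systems.

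Fix $\theta\in\Lambda_i$. Consider any two partner disks $D_\sigma$ and $D_\sigma+v$, not necessarily belonging to $\W_i'$, and two corresponding chords in the direction $\theta$. Under both $S^\theta[\V]$ and $S^\theta[\W_i']$, a trajectory entering one chord advances at unit speed and switches to the other chord at each slit. It leaves by the other chord under $S^\theta[\V]$ exactly when the line of the chord in $D_\sigma$ belongs to $\odd(E_\sigma)$. It leaves by the other chord under $S^\theta[\W_i']$ exactly when this line belongs to $A_\sigma$. Call the two chords \emph{bad} if the outcomes differ.

For $x$ on one of the chords, count the slits of $\V$ and the slits of $\W_i'$ that precede $x$ on the chord. Let $\chi^\theta(x)=x$ if the two counts have the same parity, and let $\chi^\theta(x)$ be the corresponding point of the other chord otherwise. This defines an area-preserving involution. It carries the $S^\theta[\V]$-trajectory through the disks to the $S^\theta[\W_i']$-trajectory with the same entry point. Unless the chords are bad, the two trajectories also have the same exit point. For $\theta\notin\bigcup_i\Lambda_i$, let $\chi^\theta$ be the identity.

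Thus (\ref{eq:imitate}) holds with $\W_i'$ in place of $\W_i$ whenever $x\notin Z$ and the $S^\theta[\W_i']$-trajectory of $x$ meets no bad chord for $|t|\le\tau$. Let $w(\theta)$ be the total width of the bad chords. Its integral over $\bigcup_i\Lambda_i$ is at most $2\sum_\sigma|A_\sigma\sd\odd(E_\sigma)|$. We may therefore assume that $2\tau w(\theta)<\epsilon/3$ outside a set of directions of measure less than $\epsilon$. Applying (\ref{eq:flux}) once more finishes the proof.
\end{proof}

\section{Realizing one flow by unions of rectangles}

In this section the direction is fixed. Let $S$ be the flow in this direction on a compact translation surface $M$ of area one, and let $T$ be an aperiodic flow on $\Omega$. Let $Q$ be a rectangle for $S$. A \emph{return arc} is a finite open arc of a trajectory that runs from the far end of $Q$ to its near end without meeting $\overline Q$.

\begin{definition}
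Let $\phi\in\Iso$. A point $x$ is \emph{matched} if $x\in Q$, or if $x$ lies on a return arc and
\[
\phi(S_tx)=T_t\phi(x)
\]
for almost every $t$ in the time interval of that arc. The area of the set of unmatched points is the \emph{defect} $\df(\phi;S,T,Q)$.
\end{definition}

By Fubini's theorem, the defect does not depend on the representative of $\phi$. If a return arc contains a matched point, then almost all of its points are matched, and we call the arc matched. If $x$ and $S_tx$ are matched points of the same arc, then $\phi(S_tx)=T_t\phi(x)$.

The following proposition is the inductive step. It uses slits in one disk to make the defect with respect to the next square arbitrarily small. If the old defect was small, then $\phi$ changes little.

\begin{prop}\label{prop:pack}
Assume that $S$ is minimal. Let $U\subset M$ be a disk of radius $r<1$, and let $Q$ be the concentric square of side $r$ with two sides parallel to the flow. Let $Q'$ be a rectangle whose closure is disjoint from $\overline U$. Let $\phi\in\Iso$, let $N$ be a positive integer, and assume that
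\[
N=1\qquad\text{or}\qquad\df(\phi;S,T,Q)\le\frac{r^2}{4N}.
\]
Then for every $\eta>0$ there is a non-empty open set of slit systems $\W$ in $U$, for each of which there is $\phi'\in\Iso$ with
\[
\df(\phi';S[\W],T,Q')<\eta,\qquad d(\phi,\phi')\le6\Big(r^2+\frac1N\Big).
\]
\end{prop}

\begin{proof}
Put $q=r^2=m(Q)$. The complement of $Q$ is a finite union of rectangles made of return arcs. Let $L$ be the largest of their lengths, and let $G$ be the union of the matched arcs. Discarding a null set of arcs and changing $\phi$ on a null set, we may assume that $\phi$ commutes with the flows at every point of every matched arc and is injective on $G$. The images of the matched arcs are then disjoint intervals in the orbits of $T$.

We think of the return arcs as rigid pieces, and of $Q$ as material that can be cut freely. We pack all the return arcs into a tower of $T$, leaving most of them where $\phi$ puts them, and we fill the gaps with pieces of $Q$.

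\medskip
\noindent\emph{Step 1. Making room.}
Fix $K>4L/q$. Let $H$ be a large multiple of $NK$ and let $\xi$ be small. Take a tower $A\times[-L,H+L)$ for $T$ of measure greater than $1-\xi$, so that $\nu(A)\le1/H$. We call $A\times[0,H)$ the \emph{core}, and divide it into the blocks $A\times[jK,(j+1)K)$.

The residues of $j$ modulo $N$ split the core into $N$ sets of equal measure. One of them, $B$, satisfies
\[
P(B\cap\phi G)\le\frac{1-q}{N},\qquad\frac{1-\xi-2L/H}{N}\le P(B)\le\frac1N .
\]
Since $H$ is large, we can choose a rectangle $R_0$ of width $2\nu(A)$ that is made of return arcs, all of which meet $Q'$.

Call a matched arc \emph{kept} if it is not in $R_0$ and its image lies in the core and misses $B$. Let $G'$ be the union of the kept arcs. A matched arc that is not kept is of one of three kinds.
\begin{itemize}
\item It lies in $R_0$. These arcs have area at most $2L/H$.
\item Its image meets $B$, and so lies within time $L$ of $B$. These arcs have area at most $(1-q)/N+2L/(NK)$.
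\item Its image leaves the core, and so misses $A\times[L,H-L)$. These arcs have area at most $\xi+4L/H$.
\end{itemize}
If $N>1$, we add the unmatched arcs and obtain
\[
m\big(M\setminus(Q\cup G')\big)\le\frac1N\Big(1-\frac{3q}{4}+\frac{2L}{K}\Big)+\xi+\frac{6L}{H}.
\]
If $N=1$, we use instead the trivial bound $1-q$. Since $K>4L/q$, in both cases we can take $H$ so large and $\xi$ so small that $\xi+2L/H<\eta/2$ and
\begin{equation}\label{eq:room}
m\big(M\setminus(Q\cup G')\big)\le\Big(1-\frac LK\Big)P(B).
\end{equation}

\medskip
\noindent\emph{Step 2. Labelling the fibers.}
Let $\delta>0$ be small. Cut $M\setminus(Q\cup R_0)$ along return arcs into rectangles $R_1,\dots,R_s$ of width less than $\delta$. For $0\le i\le s$, let $\ell_i\le L$ and $w_i$ be the length and width of $R_i$. We place disjoint labelled intervals in the fibers of the tower. An interval with label $i$ has length $\ell_i$.

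First, the image of a kept arc in $R_i$ receives the label $i$. The $\nu$-integral of the number of these intervals in a fiber is $m(G'\cap R_i)/\ell_i$. Write this number as $w_i-w_i'$.

Next, call the intersection of a fiber with a block of $B$ a \emph{bin}. The bins are still empty. With the measure induced by $\nu$, they form a space without atoms of total mass $P(B)/K$. For $1\le i\le s$, choose disjoint sets of bins of mass $w_i'/\lfloor K/\ell_i\rfloor$, and put $\lfloor K/\ell_i\rfloor$ intervals with label $i$ in each bin of the $i$-th set. There are enough bins, because (\ref{eq:room}) gives
\[
\sum_{i=1}^s\frac{w_i'}{\lfloor K/\ell_i\rfloor}\le\frac{1}{K-L}\sum_{i=1}^s w_i'\ell_i\le\frac{P(B)}{K}.
\]

Finally, put an interval with label $0$ at each of the two ends of every fiber. If $n_i(a)$ is the number of intervals with label $i$ in the fiber over $a$, we now have
\begin{equation}\label{eq:demand}
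\int_A n_i\,d\nu=w_i\qquad(0\le i\le s).
\end{equation}

The labelled intervals cover measure $1-q$, so the gaps between them cover measure at most $q$. The number of gaps in a fiber is bounded. Choose $\lambda$ with $r/\lambda$ an integer, and fill each gap with as many intervals of length $\lambda$ as fit. Give these the label $*$. For small $\lambda$, the uncovered part of each fiber has length less than $\delta$. The number $n_*(a)$ of new intervals satisfies
\begin{equation}\label{eq:demand*}
\lambda\int_A n_*\,d\nu\le q .
\end{equation}

Reading the labels in order assigns to each fiber a \emph{word}. Only finitely many words occur, and each begins and ends with $0$.

\medskip
\noindent\emph{Step 3. Cutting the surface into cells.}
Choose a small $w$ with $r/w$ an integer. Choose disjoint sets $A_1,\dots,A_J\subset A$ of $\nu$-measure $w$, on each of which the word is constant. For small $w$ we can do this so that the remaining fibers cover measure less than $\delta$.

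By (\ref{eq:demand}), the label $i$ occurs at most $w_i/w$ times in the $J$ words together. By (\ref{eq:demand*}), the label $*$ occurs at most $q/(\lambda w)$ times. We can therefore assign pairwise disjoint rectangles of width $w$, called \emph{cells}, to all occurrences of labels in these words. An occurrence of $i$ receives a subrectangle of $R_i$ of full length. An occurrence of $*$ receives a subrectangle of $Q$ of length $\lambda$. The ends of all cells lie in $\overline Q\subset U$.

\medskip
\noindent\emph{Step 4. Joining the cells by slits.}
Let $\beta>0$ be very small. For every two consecutive cells $C$ and $C'$ of a word, choose segments $\sigma\subset C$ and $\sigma+v\subset C'$ as follows. The endpoints of $\sigma$ are at distance less than $\beta$ from the two far corners of $C$. The corresponding endpoints of $\sigma+v$ are at distance less than $\beta$ from the corresponding near corners of $C'$. These choices form a non-empty open set of slit systems in $U$. Let $\W$ be any one of them.

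A trajectory of $S[\W]$ that reaches $\sigma$ in $C$ continues in $C'$. Its transverse coordinate in the cell changes by at most $2\beta$, and it skips a length of at most $2\beta$. It then meets no slit until it reaches the one at the far end of $C'$, if there is one, because all other slits lie in other cells.

Consider the trajectories that start at the near end of the first cell of the $j$-th word, at distance more than a suitable constant times $\beta$ from its corners. They run through all the cells of the word in order. They contain a rectangle $\widehat R_j=I_j\times(0,h_j)$ of $M[\W]$ that lies in these cells, has width $w-O(\beta)$, and has length $h_j$ equal to the total length of the cells minus $O(\beta)$. The constants depend only on the number of letters in the words. The rectangles $\widehat R_j$ are disjoint. For small $\beta$, their total area is less than the measure of the tower by at most $3\delta$.

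Choose measure-preserving injections $\iota_j:I_j\to A_j$, and set
\[
\phi'(u,t)=T_{t-L}\,\iota_j(u)\qquad\text{for }(u,t)\in\widehat R_j .
\]
The complements of the domain and of the image have the same measure, so $\phi'$ extends to an element of $\Iso$.

\medskip
\noindent\emph{Step 5. The two estimates.}
The map $\phi'$ commutes with the flows inside each $\widehat R_j$. Every trajectory of $\widehat R_j$ meets $Q'$ in its first cell and in its last cell, since these cells lie in $R_0$. Hence almost every point of $\widehat R_j$ outside these two cells is matched with respect to $Q'$. For small $\delta$ this gives
\[
\df(\phi';S[\W],T,Q')\le\xi+3\delta+\frac{2L}{H}<\eta .
\]

Now let $x\in G'\cap R_i$ be at distance more than $3\delta$ from the ends of its arc, and assume that $\phi(x)$ lies in some $\phi'(\widehat R_j)$. The image of the arc is an interval with label $i$ in a fiber over $A_j$. The corresponding cell lies in $R_i$. The position of this interval in the fiber differs from the position of the cell along $\widehat R_j$ by less than $\delta+O(\beta)\le2\delta$. So $\phi'^{-1}\phi(x)$ lies in $R_i$, and its coordinate along the flow is within $2\delta$ of that of $x$. Since $R_i$ has width less than $\delta$, the two points are at distance at most $3\delta$.

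By (\ref{eq:room}), we have $m(M\setminus G')\le q+1/N$. The points excluded in the last paragraph therefore have area at most $q+1/N+9\delta$, which is at most $2(q+1/N)$ for small $\delta$. Apply Lemma \ref{lem:weak} with $\epsilon=2(q+1/N)$, taking $3\delta\le\delta_0$. It gives $d(\phi,\phi')\le6(q+1/N)$.
\end{proof}

\section{A sufficient condition for flows to come from a parabolic surface}\label{sec:sufficient}

\begin{proof}[Proof of {\rm(2)}$\Rightarrow${\rm(1)} in Theorem \ref{thm:main}]
Let $M_0$ be a compact translation surface of area one. Let $U_n$ be the disks (\ref{eq:disks}), with $\rho$ as small as we wish. Let $Q_n^\theta$ be the square of side $r_n$ that is concentric with $U_n$ and has two sides in the direction $\theta$. Put $\eta_n=2^{-n-2}r_n^2$.

We construct slit systems $\V_n$ in $U_n$, Borel maps $\theta\mapsto\phi_n^\theta\in\Iso$, and Borel sets $\Theta_n$ of directions. We write $M_n=M_{n-1}[\V_n]$, and denote the flows of $M_n$ by $S^{n,\theta}$. For $n\ge1$ we require the following.
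\begin{enumerate}
\item[(a)] The complement of $\Theta_n$ has measure less than $2^{-n}$.
\item[(b)] If $\theta\in\Theta_n$, then $\df(\phi_n^\theta;S^{n,\theta},T^\theta,Q^\theta_{n+1})\le\eta_{n+1}$.
\item[(c)] If $\theta\in\Theta_{n-1}\cap\Theta_n$, then $d(\phi^\theta_{n-1},\phi^\theta_n)\le2^{4-n}$.
\end{enumerate}
We begin with $\Theta_0=\emptyset$ and a constant map $\theta\mapsto\phi_0^\theta$.

\medskip
\noindent\emph{The inductive step.}
For almost every $\theta$, the flow $T^\theta$ is aperiodic and $S^{n-1,\theta}$ is minimal. For such $\theta$, apply Proposition \ref{prop:pack} on $M_{n-1}$ with
\[
U=U_n,\qquad Q'=Q_{n+1}^\theta,\qquad\phi=\phi_{n-1}^\theta,\qquad\eta=\eta_{n+1}/2 .
\]
Take $N=2^n$ if $\theta\in\Theta_{n-1}$, which is allowed by (b), and take $N=1$ otherwise.

The proposition gives an open set of slit systems, so we can take the system $\W^\theta$ from the countable set $\mathscr W(U_n)$. Let $\psi^\theta\in\Iso$ be the accompanying map. By Lemma \ref{lem:measurable} in the Appendix, $\W^\theta$ and $\psi^\theta$ can be chosen as Borel functions of $\theta$.

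Choose finitely many systems $\W_1,\dots,\W_k$ and a number $\tau$ such that two conditions hold outside a set of directions of measure less than $2^{-n-1}$. First, $\W^\theta$ is one of the $\W_i$. Second, for the flow $S^{n-1,\theta}[\W^\theta]$, the return arcs to $Q_{n+1}^\theta$ that are longer than $\tau$ cover area less than $\eta_{n+1}/4$.

Apply Proposition \ref{prop:select} with $\Lambda_i=\{\theta:\W^\theta=\W_i\}$, time $\tau+1$ and $\epsilon=\eta_{n+1}/4$. Let $\V_n$ be the resulting system, and put
\[
\phi_n^\theta=\psi^\theta\circ\chi^\theta .
\]
Let $\Theta_n$ consist of the directions that have not been excluded. Then (a) holds. Since $\chi^\theta$ is the identity outside a set of area $\epsilon$, for $\theta\in\Theta_{n-1}\cap\Theta_n$ we have
\[
d(\phi_{n-1}^\theta,\phi_n^\theta)\le6(r_n^2+2^{-n})+2\epsilon\le2^{4-n},
\]
which is (c).

To check (b), fix $\theta\in\Theta_n$ and write $S'=S^{n-1,\theta}[\W^\theta]$. Let $x$ be matched for $\psi^\theta$ and $S'$, on a return arc of length at most $\tau$. Assume that $x\notin Z$ and that $x$ satisfies (\ref{eq:imitate}). The trajectories of $x$ under $S^{n,\theta}$ and $S'$ coincide whenever they are outside $Z\subset U_n$. They therefore reach $Q_{n+1}^\theta$ at the same times. For almost every $t$ in the time interval of the arc,
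\[
\phi_n^\theta(S_t^{n,\theta}x)=\psi^\theta(S'_tx)=T_t^\theta\psi^\theta(x)=T^\theta_t\phi_n^\theta(x).
\]
So $x$ is matched for $\phi_n^\theta$ and $S^{n,\theta}$. The defect is thus at most $\eta_{n+1}/2+\eta_{n+1}/4+\eta_{n+1}/4$, which is (b).

\medskip
\noindent\emph{The limit surface.}
Let $(X,\omega)$ be $M_0\setminus\{p\}$ with the slits of all the systems $\V_n$ reglued. The slits accumulate only at $p$. So $X$ is a Riemann surface and $\omega$ is an Abelian differential of area one, with zeros at the ends of the slits. It agrees with $M_0$ outside $\{|z|<\rho\}$.

The surface $X$ has infinite genus. It has one end, because the sets $\{0<|z|<6r_n\}$ remain connected after the regluing and their complements form a compact exhaustion.

The annuli $\{5r_n<|z|<12r_n\}$ contain no slits, and all have the same modulus. Let $u_k$ be the function of $|z|$ that equals $1$ away from the end, drops by $1/k$, linearly in $\log|z|$, across each of the annuli with $k<n\le2k$, and is locally constant elsewhere. Partner slits lie in the same $U_n$, so $u_k$ is well defined on $X$. It has compact support and $D(u_k)=O(1/k)$. Hence $X\in O_G$, and its flows $S^\theta$ are defined almost everywhere by Proposition \ref{prop:necessary}.

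\medskip
\noindent\emph{The isomorphisms.}
By (a) and the Borel--Cantelli lemma, almost every $\theta$ lies in $\Theta_n$ for all large $n$. Fix such a $\theta$. By (c), the maps $\phi_n^\theta$ converge to some $\phi\in\Iso$.

Fix $t$. Outside a set whose area tends to $0$ as $n\to\infty$, a point $x$ has the following two properties.
\begin{itemize}
\item Its $S^{n,\theta}$-trajectory avoids $\{|z|\le5r_{n+1}\}$ between times $0$ and $t$. This follows from (\ref{eq:flux}).
\item Both $x$ and $S_t^{n,\theta}x$ are matched for $\phi_n^\theta$ with respect to $Q_{n+1}^\theta$. This follows from (b).
\end{itemize}
For such $x$ we have $S_t^\theta x=S_t^{n,\theta}x$, and this point lies on the same return arc as $x$. Therefore $\phi_n^\theta(S_t^\theta x)=T_t^\theta\phi_n^\theta(x)$. It follows that
\[
d\big(\phi_n^\theta S_t^\theta,\;T_t^\theta\phi_n^\theta\big)\longrightarrow0,
\]
and so $\phi S_t^\theta=T_t^\theta\phi$. Thus $\phi$ is an isomorphism from $S^\theta$ to $T^\theta$.
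\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
After a change on a null set, we may assume that the prescribed set and the function $h$ are Borel.

For (1), let $T^\theta$ be the linear flow on $\mathbb R^3/\mathbb Z^3$ with velocity $(1,\sqrt2,\sqrt3)$ when $\theta$ is in the prescribed set, and with velocity $(1,\sqrt2,0)$ otherwise. Both flows are aperiodic, and only the first is ergodic.

For (2), let $g_t$ be the geodesic flow of a closed hyperbolic surface. It is Bernoulli \cite{OW} and has entropy one. Take $T^\theta_t=g_{h(\theta)t}$.

For (3), take a constant family.
\end{proof}

\section{Appendix}

We justify the measurable choices made in \S\ref{sec:sufficient}.

\begin{lem}\label{lem:measurable}
In the inductive step, $\W^\theta$ and $\psi^\theta$ can be chosen as Borel functions of $\theta$ that satisfy the conclusion of Proposition \ref{prop:pack} for almost every $\theta$. The map $\theta\mapsto\psi^\theta\circ\chi^\theta\in\Iso$ is then Borel.
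\end{lem}

\begin{proof}
Identify $M_0$ and $\Omega$ with $[0,1]$ by measure-preserving Borel isomorphisms. For $\phi\in\Iso$, let $\mathrm{ev}(\phi,x)$ be the upper limit, as $k\to\infty$, of the average of $\phi$ over the dyadic interval of length $2^{-k}$ containing $x$. Each average is continuous in $\phi$, so $\mathrm{ev}$ is a Borel function. By the Lebesgue differentiation theorem, $\mathrm{ev}(\phi,\cdot)$ is a representative of $\phi$.

For a fixed slit system $\W$, the point $S^{n-1,\theta}[\W]_t\,x$ is a Borel function of $(\theta,t,x)$ on its domain. The endpoints of the time interval of the return arc through $x$ are Borel functions of $(\theta,x)$. By Fubini's theorem, the set of triples $(\theta,\phi,x)$ for which $x$ is matched for $\mathrm{ev}(\phi,\cdot)$ is Borel. Hence the defect is a Borel function of $(\theta,\phi)$.

It follows that the triples $(\theta,\W,\psi)\in[0,\pi)\times\mathscr W(U_n)\times\Iso$ that satisfy the two inequalities of Proposition \ref{prop:pack} form a Borel set. Its section over almost every $\theta$ is non-empty. The Jankov--von Neumann theorem \cite[18.1]{Kec} gives a Lebesgue measurable selection, which agrees almost everywhere with a Borel map.

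Finally, $(\theta,x)\mapsto\mathrm{ev}(\psi^\theta,\chi^\theta(x))$ is Borel. By Fubini's theorem, $P(\psi^\theta\chi^\theta E\cap F)$ is a Borel function of $\theta$ for all Borel sets $E$ and $F$. So the distance from $\psi^\theta\circ\chi^\theta$ to each fixed element of the separable space $\Iso$ is Borel in $\theta$.
\end{proof}

\end{document}
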